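# Walker's conjecture in higher rank: rigidity of polygon spaces and of moduli of parabolic bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walker's conjecture says that the cohomology ring of a polygon space determines the chamber of its side lengths. We prove it for polygons in every compact simple Lie algebra, with sides in arbitrary adjoint orbits, provided no side exceeds a fixed fraction of the perimeter. Some such hypothesis is necessary. We also classify, up to homotopy equivalence and diffeomorphism, the moduli spaces of flat $SU(m)$-connections with generic regular boundary holonomies on surfaces of genus $g\ge2$ with at least two punctures, for $(g,m)\ne(2,2)$. The integral cohomology ring determines the rank, the genus, the number of punctures and the chamber.

## 1. Introduction

Walker [Wa] conjectured that the cohomology ring of a generic planar polygon space determines the side lengths, up to permutation and deformation through generic lengths. Farber, Hausmann and Schütz [FHS1] proved this for $n$-gons in $\mathbb R^3$ with $n\neq4$, and for planar polygons with normal length vectors. Schütz [S1] completed the planar case. There are analogues for chains in $\mathbb R^d$ [FHS2] and, at the level of homeomorphism types, for many polygon spaces in $\mathbb R^d$ [S2]. In all these results the length of a side is a single number.

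Polygon spaces in $\mathbb R^3=\mathfrak{su}(2)$ are the simplest members of two large families: quotients of products of flag varieties, and moduli spaces of parabolic bundles. Volume formulas are known for both [ST, Wi]. In large genus, Alfaya and Gómez [AG] classified the second family up to algebraic isomorphism. For torus actions, Goldin, Holm and Jeffrey [GHJ] distinguished chambers by the kernel of the Kirwan map, which is more data than the ring. I know of no earlier theorem, in higher rank or positive genus, that recovers the chamber from the abstract cohomology ring or even from the diffeomorphism type. We prove such theorems for both families.

### Polygons in a Lie algebra

Let $K$ be a compact connected simple Lie group with an invariant inner product on $\mathfrak k$. Let $T$ be a maximal torus, with Lie algebra $\mathfrak t$ and Weyl group $W$. As in [KLM], a *polygon with lengths* $\lambda\in\mathfrak t^n$ is a tuple $(y_1,\dots,y_n)$ with $y_i\in K\lambda_i$ and $\sum y_i=0$. Let $M_\lambda$ be the space of these polygons modulo $K$. Examples include Mumford's moduli spaces of weighted points or linear subspaces in a projective space.

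A polygon is *degenerate* if its sides have a nonzero common centralizer in $\mathfrak k$. The vector $\lambda$ is *generic* if it admits no degenerate polygon. Then $M_\lambda$ is empty or a compact connected symplectic orbifold.

Let $W_i$ be the stabilizer of $\lambda_i$, and put $E_\lambda=\bigoplus_i\mathfrak t^{W_i}$. Two generic vectors $\lambda,\lambda'$ lie *in the same chamber* if $E_\lambda=E_{\lambda'}$ and a path of generic vectors in this space joins them. Their polygon spaces are then diffeomorphic.

Let $\mathcal N$ be the normalizer of $W$ in $O(\mathfrak t)$. A *symmetry* is an element of the group generated by $W^n$, the permutations of the sides, and the diagonal action of $\mathcal N$. Finally, put $\|\lambda\|=\sum|\lambda_i|$, and call $\lambda\ne0$ *$\varepsilon$-fine* if $|\lambda_i|\le\varepsilon\|\lambda\|$ for all $i$.

**Theorem A.** *For each $K$ there is $\varepsilon>0$ with the following property. Let $\lambda\in\mathfrak t^n$ and $\lambda'\in\mathfrak t^{n'}$ be generic with nonzero entries, and let $\lambda$ be $\varepsilon$-fine. Then $H^*(M_\lambda;\mathbb R)\cong H^*(M_{\lambda'};\mathbb R)$ as graded algebras if and only if $n=n'$ and a symmetry moves $\lambda'$ into the chamber of $\lambda$.*

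*Every isomorphism is the composite of one induced by a symmetry, the identification along a chamber, and a rescaling (multiplication by $t^k$ on $H^{2k}$). If it matches the symplectic classes, then a symmetry moves $\lambda'$ to a positive multiple of $\lambda$.*

No fineness is assumed of $\lambda'$. Outside types $B_2$, $G_2$ and $F_4$, every element of $\mathcal N$ extends to an automorphism of $\mathfrak k$. So outside these types every isomorphism is, up to rescaling, induced by a diffeomorphism.

The vectors that are not $\varepsilon$-fine fill an exponentially small fraction of the ball $\|\lambda\|\le1$ as $n\to\infty$. They cannot all be admitted, even for large $n$. Take $K=PU(3)$ and $\omega=\frac13\operatorname{diag}(2,-1,-1)$. The vector $(\omega,\omega,\omega,\omega)$ is generic, and its polygon space is one point with trivial stabilizer. The same holds for $(a,-b,\omega)$ when the spectra of $a$ and $b+\frac13$ strictly interlace. Appending $k$ small multiples of $\omega$ gives $(\mathbb{CP}^2)^k$ in both cases, with different numbers of sides. I do not know the optimal hypothesis.

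### Parabolic bundles

Here every chamber can be treated. Let $K=SU(m)$, $\mathfrak t=\{y\in\mathbb R^m:\sum y_j=0\}$ and $Q=\mathfrak t\cap\mathbb Z^m$. For $J\subset\{1,\dots,m\}$ write $y_J=\sum_{j\in J}y_j$. The *walls* in $\mathfrak t^n$ are given by
$$\sum_i(\lambda_i)_{J_i}\in\mathbb Z,\qquad 0<|J_1|=\dots=|J_n|<m,$$
and the *chambers* are the components of their complement. Call $\lambda$ *admissible* if it lies in a chamber and each $e^{2\pi i\lambda_i}$ has distinct eigenvalues. Then
$$\mathcal M_{g,\lambda}=\Big\{(A_j,B_j,C_i)\in K^{2g+n}:\ \prod_{j=1}^g[A_j,B_j]\prod_{i=1}^nC_i=1,\ \ C_i\sim e^{2\pi i\lambda_i}\Big\}\Big/K$$
is a closed manifold. It is the moduli space of stable parabolic bundles of rank $m$ with full flags and fixed determinant [MS].

In this setting the *symmetries* are generated by $W^n$, permutations, the duality $\lambda\mapsto-\lambda$, and translations by
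$$\Lambda=\Big\{\nu\in(Q^*)^n:\sum\nu_i\in Q\Big\}.$$
The translations correspond to Hecke transformations.

**Theorem B.** *Consider two spaces $\mathcal M_{g,\lambda}$ and $\mathcal M_{g',\lambda'}$ with admissible weights, each satisfying $g,m,n\ge2$ and $(g,m)\neq(2,2)$. The following are equivalent:*

1. *their integral cohomology rings are isomorphic as graded rings;*
2. *they are homotopy equivalent;*
3. *they are diffeomorphic;*
4. *$(g,m,n)=(g',m',n')$, and a symmetry moves $\lambda'$ into the chamber of $\lambda$.*

The proofs in [FHS1, FHS2, S1] reduce to Gubeladze's theorem on monomial algebras. Ours work with the volume polynomial. For Theorem A we first remove the ambiguity of an abstract isomorphism (§3), then recover the lengths approximately by convexity (§4), and finally detect a single wall by a differential operator (§5). Theorem B is proved in §6.

## 2. Preliminaries

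In §§2–5 cohomology has real coefficients, and implied constants depend only on $K$. Put $r=\dim\mathfrak t$ and $S=\mathbb R[\mathfrak t]$. "Degree" means polynomial degree, which is half the cohomological degree. Let $N$ be the number of positive roots and $\Delta$ their product. Let $h$ bound the degrees of the basic invariants of $W$ and of its parabolic subgroups. We identify $\mathfrak t$ with $\mathfrak t^*$.

### 2.1. The Kirwan map

Let $K_i$ be the centralizer of $\lambda_i$, and $X_\lambda=\prod K/K_i$. Borel's description gives
$$R_\lambda:=H_K^*(X_\lambda)=S^{W_1}\otimes_{S^W}\cdots\otimes_{S^W}S^{W_n}.$$
This ring is free over $S^W$, its quotient by $S^W_+$ is $H^*(X_\lambda)$, and its degree one part is $E_\lambda$. It has generators and relations of degree at most $h$. An element $f(x_1,\dots,x_n)\in R_\lambda$ is determined by its localizations
$$f_v(x)=f(v_1^{-1}x,\dots,v_n^{-1}x)\in S,\qquad v\in\Omega:=\prod W/W_i .$$

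For $a\in E_\lambda$ define $\mu_a:X_\lambda\to\mathfrak k$ by $(k_iK_i)\mapsto\sum k_ia_i$. The cokernel of $d\mu_a$ is the common centralizer of the $k_ia_i$. So zero is a regular value for generic $a$, and $\mu_a^{-1}(0)$ changes by an equivariant isotopy along a generic path.

For generic $\lambda$, Kirwan's theorem [Ki] says that restriction to the zero level is onto, so
$$H^*(M_\lambda)=R_\lambda/I_\lambda .$$
The element $\lambda\in E_\lambda$ maps to the symplectic class.

Put $\tilde R=H_K^*((K/T)^n)$. For any generic $a\in\mathfrak t^n$, let $\tilde I_a\subset\tilde R$ be the kernel of restriction to the zero level of $\mu_a$ on $(K/T)^n$. This ideal is locally constant in $a$, and $\tilde I_{-a}=\tilde I_a$. Leray–Hirsch for $(K/T)^n\to X_\lambda$ gives
$$\tilde I_\lambda=I_\lambda\tilde R,\qquad I_\lambda=\tilde I_\lambda\cap R_\lambda. \tag{1}$$

**Lemma 1.** *There is $\varepsilon_0>0$ such that, if $\lambda$ is generic and $\varepsilon_0$-fine, then $M_\lambda\ne\emptyset$ and $I_\lambda$ vanishes in degrees at most $h$.*

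*Proof.* Use Kirwan's stratification for $|\mu_\lambda|^2$ [Ki, §4]. Let $(y_i)$ be a critical point with $\sum y_i=\eta\neq0$. Each $y_i$ is critical for the height function $\langle\cdot,\eta\rangle$ on its orbit. The real codimension of the stratum is the sum of the Morse indices of these height functions, minus $\dim K/K_\eta$. Each index is at least 2 unless $y_i$ is a global minimum.

Since $W$ acts irreducibly, there is $\rho\in(0,1]$ such that this minimum is at most $-\rho|\lambda_i||\eta|$. But $\sum\langle y_i,\eta\rangle>0$. So the sides that are not minima have total length at least $\rho\|\lambda\|/2$, and the codimension is at least $\rho/\varepsilon_0-\dim K$. Choose $\varepsilon_0$ so that this exceeds $2h+1$. Then the stratum of the zero level is nonempty and has the equivariant cohomology of $X_\lambda$ through cohomological degree $2h$. ∎

### 2.2. The volume polynomial

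For the rest of §2, $K$ may be semisimple. For a list $\mathbf b=(\beta_1,\dots,\beta_k)$ of positive roots spanning $\mathfrak t$, let $\Theta_{\mathbf b}$ be the density of the image of Lebesgue measure on $\mathbb R_{\ge0}^k$ under $t\mapsto\sum t_j\beta_j$. It is piecewise polynomial, and the derivative $\beta_j(\partial)$ deletes $\beta_j$ from the list. Write $\Theta_k$ when the list consists of $k$ copies of each positive root. For $n\ge3$ put
$$V_n(a)=\sum_{v\in W^n,\ v_1=1}\operatorname{sgn}(v)\,\Theta_{n-2}\Big(\sum v_ia_i\Big). \tag{2}$$

As a function of $a_1$, this is $\pm\Delta(\partial)$ applied to the convolution of the Duistermaat–Heckman measures of $T$ on the orbits of $-a_2,\dots,-a_n$. In particular it is $W$-alternating in every variable. By the semiclassical Steinberg formula [GP, ST], $|V_n(a)|$ is a nonzero constant times the symplectic volume of $M_a$, for general $a$.

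Here and below, *general* means outside a finite union of hyperplanes. We take this union large enough that each of the finitely many length vectors derived from $a$ below is regular and generic, and each piecewise polynomial function used is polynomial near the point where it is evaluated.

Near a general $a$, the function $V_n$ equals a homogeneous polynomial $P_a$. It is nonzero exactly when $M_a\neq\emptyset$, and it is then proportional to the top intersection form $b\mapsto\int_{M_a}b^{(n-2)N-r}$. Since $\tilde R$ is generated in degree one, Poincaré duality gives, as in [GS],
$$\tilde I_a=\{f: f(\partial)P_a=0\}. \tag{3}$$
Thus $\tilde I_a=\tilde I_{a'}$ if and only if $P_{a'}=cP_a$ for some $c\ne0$.

Every symmetry $\sigma$ carries $I_\lambda$ to $I_{\sigma\lambda}$. For $W^n$ and permutations this is clear geometrically. Modulo $W$, an element of $\mathcal N$ permutes the positive roots up to positive factors. It therefore multiplies (2) by a constant, and we can apply (3) and (1).

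### 2.3. Merging sides

There is a homogeneous polynomial $D(x,y)$ on $\mathfrak t\times\mathfrak t$ with
$$D(x,x)=\Delta(x),\qquad D(x,wx)=0\quad(1\neq w\in W).$$
To construct it, write $p_j(x)-p_j(y)=\sum_kb_{jk}(x,y)(x_k-y_k)$ for the basic invariants $p_j$, and normalize $\det(b_{jk})$.

For a parabolic subgroup $U\subset W$ with product of positive roots $\Delta_U$, define the polynomial
$$D_U(x,y)=\Delta_U(y)^{-1}\sum_{w\in U}\operatorname{sgn}(w)D(x,wy).$$
Then $D_U(x,u^{-1}x)$ equals $(\Delta/\Delta_U)(x)$ for $u\in U$, and zero for $u\in W\setminus U$. By the chain rule, an operator $f(\partial)$ acts on a function of $\sum v_ia_i$ as $f_v(\partial)$. This gives the following rule.

> **Selection rule.** In a sum of the form (2), the operator $D_U(\partial_1,\partial_i)$ kills the terms with $v_i\notin U$. On the other terms it acts as $(\Delta/\Delta_U)(\partial)$.

**Lemma 2.** *Let $a,a'$ be general with $\tilde I_a=\tilde I_{a'}$. Let $\{1,\dots,n\}=A\sqcup G$ with $A\neq\emptyset$ and $|G|\ge2$, and let $v\in W^A$. If $(\sum_Av_ia_i,(a_j)_{j\in G})$ admits a polygon, then so does $(\sum_Av_ia'_i,(a'_j)_{j\in G})$.*

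*Proof.* Applying the same symmetry to $a$ and $a'$, we may assume $1\in A$ and $v=1$. The operator $\prod_{i\in A\setminus\{1\}}D(\partial_1,\partial_i)$ takes $V_n(a)$ to $V_{|G|+1}(\sum_Aa_i,(a_j)_{j\in G})$. Now use (3). ∎

**Lemma 3.** *If $a$ is general and $M_a\neq\emptyset$, there is a polygon with $y_1=a_1$ and with $y_i\in Wa_i$ for all but at most $N+r$ indices $i$.*

*Proof.* Fixing $y_1=a_1$, write $M_a=Z/T$ with $Z\subset(K/T)^{n-1}$, and identify $\tilde R=H_T^*((K/T)^{n-1})$. Consider products $Y=\prod Y_i$ of irreducible $T$-stable subvarieties of the flag variety. Their classes generate $\tilde R$ as an $S$-module. Choose $Y$ of least dimension such that $\int_{M_a}f\cdot[Y]\neq0$ for some homogeneous $f\in S$.

Then $Y$ meets $Z$, so $T$ acts on $Y$ with finite kernel. Hence the weights $\chi$ of rational $T$-eigenfunctions $\varphi$ on the factors $Y_i$ span $\mathfrak t^*$. For these, $\chi\cdot[Y_i]=\pm[\operatorname{div}\varphi]$ [Br, Theorem 2.1]. If $f$ had positive degree, these relations would contradict minimality.

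So $f$ is constant, and $\dim_{\mathbb C}Y=(n-1)N-\big((n-2)N-r\big)=N+r$. All but at most $N+r$ of the $Y_i$ are therefore $T$-fixed points. Take any point of $Y\cap Z$. ∎

## 3. Isomorphisms come from symmetries

**Proposition 4.** *Let $\lambda,\lambda'$ be generic with nonzero entries, where $\lambda$ is $\varepsilon_0$-fine and $n\ge2N(h+1)$. Let $\psi:H^*(M_{\lambda'})\to H^*(M_\lambda)$ be a graded isomorphism. After applying a symmetry to $\lambda'$ and rescaling $\psi$, we have $E_{\lambda'}=E_\lambda$, $R_{\lambda'}=R_\lambda$, $I_{\lambda'}=I_\lambda$ and $\psi=\mathrm{id}$.*

*Proof.* Write $R=R_\lambda$ and $R'=R_{\lambda'}$. Both have presentations in degrees at most $h$. By Lemma 1, $\psi$ lifts to a graded surjection $\phi:R'\to R$. Also $\dim X_\lambda=\dim X_{\lambda'}$, because the quotients have equal dimension. It suffices to turn $\phi$ into the identity.

Suppose $r=1$. Then $n=n'$, and $\phi$ is an automorphism of $\mathbb R[x_1,\dots,x_n]/(x_i^2-x_j^2)$. The quadratic relations of rank two are the multiples of the $x_i^2-x_j^2$. So $\phi$ permutes the coordinate planes, and hence the coordinate lines. It is therefore a multiple of a signed permutation. From now on assume $r\ge2$.

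*Step 1: a linear map on each good component.* The space $Y=\operatorname{Spec}(R\otimes\mathbb C)$ is reduced of pure dimension $r$. It is étale over the regular part of $\mathfrak t_{\mathbb C}/W$, so it is smooth there. Its normalization is $(\Omega\times\mathfrak t_{\mathbb C})/W$. Write $[v,x]\in Y$ for the image of $(v,x)$. The same holds for $Y'$, and $\phi$ embeds $Y$ as a union of components of $Y'$.

Call $v\in\Omega$ *good* if every reflection moves at least two of its coordinates. The stabilizer of $v$ is a parabolic subgroup, so it is trivial when $v$ is good. The corresponding component then has normalized coordinate ring $S$. Comparing degree one parts, its image in $Y'$ belongs to some $v'$ with trivial stabilizer. Hence there is $\theta_v\in GL(\mathfrak t)$ with
$$\phi(f)_v(x)=f_{v'}(\theta_vx)\qquad(f\in R').$$

Let $x$ be a general point of the hyperplane $H_s$ of a reflection $s$. Obtain $u$ from $v$ by applying $s$ to one coordinate that it moves. Then $[u,x]=[v,x]$. Since $u\neq v$ and $u\neq sv$, this point has two preimages in the normalization. So $Y$ and $Y'$ are singular there, and $\theta_vx$ is not regular. Thus $\theta_v$ permutes the root hyperplanes.

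A linear map preserving each root hyperplane is scalar, because the root system is irreducible. So the maps of determinant $\pm1$ that permute these hyperplanes form a finite group. This group contains $W$, so it is orthogonal, and it normalizes $W$. Therefore $\theta_v\in\mathbb R_{>0}\,\mathcal N$.

*Step 2: $\phi$ preserves $S^W$.* For $p\in S^W$ and good $v$, we have $\phi(p)_v=p\circ\theta_v$. Suppose that good elements $u,v$ differ by a reflection $s$ in one coordinate. Then $p\circ\theta_u=p\circ\theta_v$ on $H_s$ for all $p$. Hence $\theta_u=w\theta_v$ on $H_s$ for some $w\in W$. A similarity fixing the nonzero hyperplane $H_s$ pointwise is $1$ or $s$. So $p\circ\theta_u=p\circ\theta_v$ everywhere.

Choose disjoint sets $J_0,\dots,J_h$ of $2N$ indices each. Choose $v^0\in\Omega$ so that each reflection moves at least two of its coordinates in each $J_k$. This is possible because each orbit $W\lambda_i$ spans $\mathfrak t$. Put $\theta=\theta_{v^0}$, and for a basic invariant $p$ put $f=\phi(p)-p\circ\theta\in R$. By the previous paragraph, $f_v=0$ whenever $v$ agrees with $v^0$ on some $J_k$.

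For any $v$ and any $C\subset\{0,\dots,h\}$, let $v^C$ equal $v^0$ on $\bigcup_{k\in C}J_k$ and $v$ elsewhere. Since $\deg f\le h$, the function $v\mapsto f_v$ is a sum of functions that each depend on at most $h$ coordinates. Hence $\sum_C(-1)^{|C|}f_{v^C}=0$. The terms with $C\ne\emptyset$ vanish, so $f_v=0$. Thus $\phi(p)=p\circ\theta$.

After a symmetry and a rescaling, $\phi$ is therefore $S^W$-linear. It induces a surjection $H^*(X_{\lambda'})\to H^*(X_\lambda)$ between Poincaré duality algebras with the same top degree. Such a map is bijective. By freeness over $S^W$, so is $\phi$.

*Step 3: the individual sides.* By Galois theory, the $S^W$-algebra maps $R\to S$ are exactly the maps $f\mapsto f_v$. So there is a bijection $v\mapsto v'$ with $\phi(f)_v=f_{v'}$.

For $a\in E_\lambda$ we have $a_v=\sum v_ia_i$. The norm $|a_v|$ is independent of $v$ exactly when at most one $a_i$ is nonzero. Indeed, suppose $a_i,a_j\ne0$. Averaging $|a_v|^2$ over the other coordinates leaves a constant plus the nonconstant function $2\langle v_ia_i,v_ja_j\rangle$.

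Thus $\phi$ matches the summands of $E_{\lambda'}$ with those of $E_\lambda$. In particular $n=n'$, and after a permutation the indices agree. Taking $v=1$ shows that $\phi$ acts on the $i$-th summand as an element $v_i'\in W$. Apply $(v'_i)\in W^n$ to $\lambda'$. Now $E_{\lambda'}=E_\lambda$, so $R'=R$, and $\phi$ is the identity in degree one. The values $a_v$ for $a\in E_\lambda$ determine $v$. Hence $v'=v$ for all $v$, and $\phi=\mathrm{id}$. ∎

## 4. Recovering the lengths approximately

**Proposition 5.** *Let $\varepsilon$ be small. Let $\lambda,\lambda'\in\mathfrak t^n$ be generic, with $\|\lambda\|=\|\lambda'\|=1$ and $\tilde I_\lambda=\tilde I_{\lambda'}$. If $\lambda$ is $\varepsilon$-fine, then $\|\lambda'\mp\lambda\|=O(\varepsilon)$ for one choice of sign.*

*Proof.* Replace $\lambda,\lambda'$ by nearby general vectors $a,a'$ of norm one, with $|a_i|\le2\varepsilon$. Put $C=8r/\varepsilon_0$. There are $\lfloor1/((C+2)\varepsilon)\rfloor$ disjoint sets of indices, each of total $a$-length between $C\varepsilon$ and $(C+2)\varepsilon$. One of them, say $G$, has total $a'$-length $\delta=O(\varepsilon)$. Let $A$ be its complement. For $v\in W^A$ we claim
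$$\Big|\sum_Av_ia_i\Big|\le8r\varepsilon\quad\Longrightarrow\quad\Big|\sum_Av_ia'_i\Big|\le\delta. \tag{4}$$
Indeed, under the hypothesis the vector $(\sum_Av_ia_i,(a_j)_{j\in G})$ is $\varepsilon_0$-fine. It admits a polygon by Lemma 1. Lemma 2 and the triangle inequality give (4).

Consider the polytope
$$\mathcal K=\sum_{i\in A}\operatorname{conv}\{(wa_i,wa_i'):w\in W\}\subset\mathfrak t\oplus\mathfrak t ,$$
and let $(0,y')\in\mathcal K$. By the Shapley–Folkman lemma [St], it is a sum of one point from each summand, with all but at most $2r$ of these points vertices. Expand the remaining ones as convex combinations of vertices. This writes $(0,y')$ as a convex combination of points $(\sum_Av_ia_i,\sum_Av_ia'_i)$ whose first coordinate has norm at most $8r\varepsilon$. By (4), $|y'|\le\delta$.

Fix a unit vector $\eta\in\mathfrak t$. The function $y\mapsto\max\{\langle y',\eta\rangle:(y,y')\in\mathcal K\}$ is concave, and zero is interior to its domain. A supergradient $\zeta$ at zero satisfies $\langle y',\eta\rangle-\langle y,\zeta\rangle\le\delta$ on $\mathcal K$. Equivalently,
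$$\sum_{i\in A}\max_{w\in W}\varphi_i(w)\le\delta,\qquad\text{where }\ \varphi_i(w)=\langle wa_i',\eta\rangle-\langle wa_i,\zeta\rangle .$$

Let $\mathbb E$ denote the average over $W$. Since $\mathbb E\varphi_i=0$, we have $\mathbb E|\varphi_i|\le2\max\varphi_i$. The representation $\mathfrak t$ is absolutely irreducible, so Schur's lemma gives
$$\mathbb E\big[\varphi_i(w)\,w^{-1}\eta\big]=\tfrac1r(a_i'-ta_i),\qquad t=\langle\zeta,\eta\rangle .$$
Therefore $\sum_A|a_i'-ta_i|\le2r\delta$. Both $a$ and $a'$ have total length $1-O(\varepsilon)$ on $A$. So $|t|=1+O(\varepsilon)$, and the result follows. ∎

## 5. Recovering the chamber exactly

**Proposition 6.** *In Proposition 5, replace $\lambda'$ by $-\lambda'$ if necessary so that $\|\lambda'-\lambda\|=O(\varepsilon)$. If $\varepsilon$ is small enough, every point of the segment $[\lambda,\lambda']$ is generic.*

*Proof.* Assuming that the segment meets a wall, we construct an operator that kills the volume polynomial at one end but not at the other.

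*Step 1: reduction to a single wall.* Let $\xi$ be a unit vector spanning an intersection of root hyperplanes. There are finitely many such $\xi$. The centralizer of $\xi$ is $\mathbb R\xi\oplus\mathfrak l$, where $\mathfrak l$ is semisimple with Cartan subalgebra $\xi^\perp$ and Weyl group $U$. Write $\bar x$ for the orthogonal projection of $x\in\mathfrak t$ to $\xi^\perp$, and $V^{\mathfrak l}$ for the function (2) of $\mathfrak l$. If $r=1$, then $\mathfrak l=0$ and $V^{\mathfrak l}=1$.

Every proper centralizer in $\mathfrak k$ is conjugate into one of these subalgebras. So $z$ is nongeneric exactly when, after applying an element of $W^n$, some $\xi$ satisfies
$$\sum\langle z_i,\xi\rangle=0\quad\text{and}\quad\bar z\ \text{admits a polygon in }\mathfrak l. \tag{5}$$
The set (5) is the closure of its interior in its hyperplane. Indeed, since $n\ge3$, any polygon in $\mathfrak l$ can be perturbed to a nondegenerate one, whose lengths can then be varied freely.

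Suppose $[\lambda,\lambda']$ contains a nongeneric point. We can then perturb it to a segment $[b,a']$ with general endpoints that still contains a nongeneric point. We can also arrange that it crosses the finitely many hyperplanes arising in (5) transversally, at points $z$ where $\bar z$ is general for $\mathfrak l$.

Let $z$ be the first nongeneric point starting from $b$. Let $a$ be a general point of the segment just before $z$. Then $\tilde I_a=\tilde I_{a'}$. After applying an element of $W^n$ and choosing the sign of $\xi$, condition (5) holds and
$$\sum\langle a_i,\xi\rangle>0>\sum\langle a'_i,\xi\rangle .$$
We have $\|z-a'\|=O(\varepsilon)$, $\|z\|\ge\frac12$ and $|z_i|=O(\varepsilon)$. We may take $a$ as close to $z$ as we wish.

*Step 2: a bounded set of sides carrying the polygon in $\mathfrak l$.* Apply Lemma 3 to $\mathfrak l$ and $\bar z$. After acting by an element of $U^n$, we obtain $J\subset\{2,\dots,n\}$ of size $p$, with $2\le p\le\dim K$, such that
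$$z^*=\Big(\sum_{i\notin J}\bar z_i,\ (\bar z_j)_{j\in J}\Big)$$
admits a polygon in $\mathfrak l$. So $V^{\mathfrak l}_{p+1}$ is a nonzero polynomial near $z^*$. Choose a homogeneous operator $f(\partial)$ of the same degree as that polynomial, such that the piecewise constant function $\tau=f(\partial)V^{\mathfrak l}_{p+1}$ equals 1 near $z^*$.

*Step 3: sides that move the same way for $z$ and $a'$.* For a positive root $\beta$ put $\delta_\beta(x)=\langle x-s_\beta x,\xi\rangle$. The operator $\sum_{\beta>0}(1-s_\beta)$ is scalar, so (5) gives $\sum_{i,\beta}\delta_\beta(z_i)=0$. The roots not orthogonal to $\xi$ span a $W$-invariant subspace, hence all of $\mathfrak t$. So $\sum_\beta|\delta_\beta(x)|$ is a norm on $\mathfrak t$.

Consequently some $\beta$ satisfies $\sum_i\max(\delta_\beta(z_i),0)\ge c$, where $c>0$ depends only on $K$. In particular $\langle\beta,\xi\rangle\ne0$. Each term of this sum is $O(\varepsilon)$, and the indices with $\delta_\beta(a_i')\le0$ contribute $O(\varepsilon)$ in total.

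Put $e=\Delta/\Delta_U$ and $q=\deg e$. For small $\varepsilon$, there is therefore a set $B$ of $q+1$ indices, disjoint from $J\cup\{1\}$, with
$$\delta_\beta(z_i)>0\quad\text{and}\quad\delta_\beta(a'_i)>0\qquad(i\in B). \tag{6}$$

*Step 4: the operator.* Apply to $V_n(x)$ the operator
$$\prod_{i\in B}D_{\langle s_\beta\rangle}(\partial_1,\partial_i)\ \prod_{j\in J}D_U(\partial_1,\partial_j)\prod_{k\notin B\cup J\cup\{1\}}D(\partial_1,\partial_k).$$
By the selection rule, the surviving terms have $v_i\in\{1,s_\beta\}$ on $B$, $v_j\in U$ on $J$, and $v_k=1$ elsewhere. In each of them, $\Theta_{n-2}$ is replaced by
$$\big((\Delta/\beta)^{q+1}e^p\big)(\partial)\,\Theta_{p+q}=e(\partial)\,\Theta_{\mathbf b},$$
where $\mathbf b$ consists of $q+1$ copies of $\beta$ and $p-1$ copies of each positive root of $\mathfrak l$.

Use coordinates $t\beta+y$ on $\mathfrak t$, with $y\in\xi^\perp$. Then $\Theta_{\mathbf b}$ is a nonzero constant times $t_+^q\,\Theta^{\mathfrak l}_{p-1}(y)$. Also $e(\partial)$ is a nonzero multiple of $\partial_t^q$, plus terms containing a derivative in $y$.

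Let $\pi:\mathfrak t\to\xi^\perp$ be the projection along $\beta$. For $C\subset B$ put
$$\ell_C(x)=\sum_i\langle x_i,\xi\rangle-\sum_{i\in C}\delta_\beta(x_i),\qquad t_C=\frac{\ell_C}{\langle\beta,\xi\rangle},\qquad y_0=\pi\Big(\sum_ix_i\Big)-\sum_{j\in J}\bar x_j .$$
Summing over $U^J$ shows that our result is a nonzero constant times
$$\sum_{C\subset B}(-1)^{|C|}\ e(\partial)\Big[t_+^q\,V^{\mathfrak l}_{p+1}(y,\bar x_J)\Big]_{t=t_C,\ y=y_0}.$$

Moving $x_1$ along $\xi^\perp$ changes only $y_0$ in this expression. Moving $x_j$ along $\xi^\perp$, for $j\in J$, changes only $\bar x_j$. So $f(\partial)$ from Step 2 can be applied as a constant coefficient operator in $x$. It replaces $V^{\mathfrak l}_{p+1}$ by $\tau$, whose derivatives vanish at general points. Altogether we have an operator $\mathcal D$ such that, for general $x$,
$$\mathcal DV_n(x)=\tau(y_0,\bar x_J)\sum_{C\subset B}(-1)^{|C|}\,\mathbf 1[t_C(x)>0].$$

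At $x=z$ we have $(y_0,\bar x_J)=z^*$, so the factor $\tau$ equals 1 at $a$. By (6), for $a$ close enough to $z$, the number $\ell_C(a)$ is positive only for $C=\emptyset$. Hence $\mathcal DP_a=\pm1$. On the other hand, every $\ell_C(a')$ is negative, so $\mathcal DP_{a'}=0$. By (3), this contradicts $\tilde I_a=\tilde I_{a'}$. ∎

**Proof of Theorem A.** Sufficiency was shown in §2. For necessity, take $\varepsilon\le\varepsilon_0$ small enough for Propositions 5 and 6, with $1/\varepsilon\ge2N(h+1)$. Note that $n\ge1/\varepsilon$.

By Proposition 4, after a symmetry and a rescaling, $E_\lambda=E_{\lambda'}$ and the isomorphism is the identity of $R_\lambda/I_\lambda$. By (1), $\tilde I_\lambda=\tilde I_{\lambda'}$. By Proposition 6, either $\lambda'$ or $-\lambda'$ lies in the chamber of $\lambda$. The map $-1$ is a symmetry, and it acts on $R_\lambda$ as a rescaling. This proves the first two assertions. The last follows because $E_\lambda\to H^2(M_\lambda)$ is injective, by Lemma 1. ∎

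## 6. Proof of Theorem B

The implications (3)⇒(2)⇒(1) are clear. For (4)⇒(3), translations multiply the $C_i$ by central elements with product 1, permutations are realized by braid moves, and duality is realized by complex conjugation.

Within a chamber, write $C_i=k_ie^{2\pi i\lambda_i}k_i^{-1}$ with $k_i\in K/T$. Every solution is irreducible, since the determinant on an invariant subspace would put $\lambda$ on a wall. So $1$ is a regular value of the product map $K^{2g}\times(K/T)^n\to K$, and the equivariant Ehresmann theorem applies. It remains to prove (1)⇒(4).

### 6.1. The intersection form

Put $N=\binom m2$ and $s=2g-2+n$. The complex dimension of $\mathcal M=\mathcal M_{g,\lambda}$ is
$$d=sN+e,\qquad\text{where now }\ e=(g-1)(m-1)\ge2 .$$
Define
$$\mathcal B(y)=\sum_{x\in Q^*,\ \Delta(x)\ne0}\frac{e^{2\pi i\langle x,y\rangle}}{\Delta(x)^s},\qquad \mathcal V(\nu)=\sum_{v\in W^n,\ v_1=1}\operatorname{sgn}(v)\,\mathcal B\Big(\sum v_i\nu_i\Big).$$
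Dropping the condition $v_1=1$ only multiplies $\mathcal V$ by $|W|$. It follows that every symmetry preserves $\mathcal V$ up to sign.

We use three known results. In (b) and (c) we assume, as we may, that each $\lambda_i$ lies in the open fundamental alcove.

**(a) Szenes's formula** ([Sz]; see [BBV, §1]). Away from the hyperplanes $y_J\in\mathbb Z$ with $0<|J|<m$, the function $\mathcal B(y)$ is a nonzero constant times
$$\sum_\sigma\operatorname{Res}^\sigma\frac{e^{\langle z,\,y-[y]_\sigma\rangle}}{\Delta(z)^s\prod_{\alpha\in\sigma}(1-e^{\alpha(z)})}.$$
Here $\sigma$ runs over a fixed set of ordered bases of roots, and $[y]_\sigma$ is obtained by rounding down the coordinates of $y$ in the basis $\sigma$. The iterated residue $\operatorname{Res}^\sigma$ depends only on the terms of degree $1-m$ in $z$.

Hence, on the chamber of $\lambda$, the function $\mathcal V$ is a polynomial $\mathcal V_\lambda$ of degree at most $sN$. Its homogeneous part $F$ of degree $sN$ does not depend on the chamber. In particular, $F$ is $W^n$-alternating and symmetric under permutations.

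**(b) The second cohomology** is $H^2(\mathcal M;\mathbb Z)=\mathbb Z\oplus\Lambda$. Indeed, the stack of quasi-parabolic $SL_m$-bundles has Picard group $\mathbb Z\oplus(Q^*)^n$ [LS], and its unstable locus has codimension at least two [Su]. A line bundle $(k,\nu)$ descends exactly when the centre acts trivially, that is, when $\sum\nu_i\in Q$. Finally, $\mathcal M$ is smooth, projective and rational [BY], so $H^2=\operatorname{Pic}$.

**(c) Witten's volume formula** ([Wi]; see [MW] and [BBV, §3]). Up to a nonzero constant, the form $\int_{\mathcal M}(k,\nu)^d$ equals
$$\Pi(k,\nu)=k^d\,\mathcal V_\lambda(\nu/k)=k^eF(\nu)+O(k^{e+1}). \tag{7}$$

Let $B_2(t)=(t-\frac12)^2-\frac1{12}$. For $v\in W^n$ with $v_1=1$, and a root $\alpha(y)=y_a-y_b$, put
$$\mathcal D_{v,\alpha}=\frac{\Delta^{2g-1}}{\alpha^2}(\partial_1)\prod_{i>1}D(\partial_1,v_i\partial_i).$$
Since $g\ge2$, this is a differential operator. Its order is $sN-2$.

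**Lemma 7.** *Put $y=\sum v_i\nu_i$. Off the walls, and up to a nonzero constant independent of $\nu$,*
$$\mathcal D_{v,\alpha}\mathcal V(\nu)=\sum_{J\ni a,\ J\not\ni b}(|J|-1)!\,(m-|J|-1)!\ B_2\big(y_J-\lfloor y_J\rfloor\big). \tag{8}$$
*Moreover, $\mathcal D_{v,\alpha}F$ is a nonzero multiple of $|y|^2+\alpha(y)^2$.*

*Proof.* As in the selection rule, the left side is a multiple of the distribution $\sum\alpha(x)^{-2}e^{2\pi i\langle x,y\rangle}$, summed over regular $x\in Q^*$. Represent $x$ by an integer vector with $x_b=0$. Expand the condition that its coordinates are distinct by Möbius inversion on set partitions, keeping the condition $x_a\neq0$.

For a partition separating $a$ from $b$, the sum over the $x$ that are constant on its blocks factors. The block $J$ containing $a$ contributes
$$\sum_{j\ne0}j^{-2}e^{2\pi ijy_J}=2\pi^2B_2(y_J-\lfloor y_J\rfloor).$$
A block $J'$ containing neither $a$ nor $b$ contributes a distribution supported on $y_{J'}\in\mathbb Z$. So only partitions with two blocks contribute off the walls. Their Möbius coefficients are $(-1)^m(|J|-1)!(m-|J|-1)!$, which proves (8).

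The polynomial $\mathcal D_{v,\alpha}F$ is the quadratic part of (8). After division by $(m-1)!$, the coefficients in (8) are the probabilities of the following random set $J$: choose $t\in[0,1]$ uniformly, then include each index other than $a,b$ independently with probability $t$. The expected value of $y_J^2$ is
$$\int_0^1\Big[\big((1-t)y_a-ty_b\big)^2+t(1-t)\big(|y|^2-y_a^2-y_b^2\big)\Big]dt=\frac{|y|^2+\alpha(y)^2}{6}.\qquad∎$$

Let $q_i\in\operatorname{Sym}^2(\mathfrak t^n)$ be the Laplacian of the $i$-th summand $\mathfrak t_i$, and let $\mathcal Q$ be the span of the $q_i-q_j$.

**Lemma 8.** *The space of homogeneous second order operators annihilating $F$ is $\mathcal Q$. The same holds for $\Pi$, among operators in the variables $(k,\nu)$.*

*Proof.* The space $\mathcal Q$ kills every term of $\mathcal V$, so it kills $F$ and $\Pi$. Conversely, let $f$ be quadratic with $f(\partial)F=0$. By Lemma 7, each $f_v(\partial)$ kills all the forms $|y|^2+\alpha(y)^2$. These span the quadratic forms on $\mathfrak t$, because the $\alpha^2$ with $\alpha>0$ are a basis and sum to $m|y|^2$. So all $f_v$ vanish. Hence $f=0$ in $\tilde R$, which means $f\in\mathcal Q$.

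The nonzero elements of $\mathcal Q$ are indefinite, so none is a square. Thus $F\ne0$, and no nonzero directional derivative kills $F$. Now suppose that $f_2(\partial_\nu)+f_1(\partial_\nu)\partial_k+f_0\partial_k^2$ kills (7). The coefficients of $k^{e-2}$, $k^{e-1}$ and $k^e$ give in turn $f_0=0$, $f_1=0$ and $f_2\in\mathcal Q$. ∎

**Lemma 9.** *The group $\Gamma$ of automorphisms of the lattice $\Lambda$ that preserve $F$ up to a scalar is generated by $W^n$, the permutations and $-1$.*

*Proof.* These elements lie in $\Gamma$. The group $\Gamma$ permutes the finitely many hyperplanes on which $F$ vanishes. Since $F$ is alternating, they include all the hyperplanes $\alpha(\nu_i)=0$. An element preserving each of these acts by a scalar on each $\mathfrak t_i$. The scalar is $\pm1$, because it preserves $\Lambda\cap\mathfrak t_i=Q$. Hence $\Gamma$ is finite. It contains the irreducible group $W^n\rtimes S_n$, so it is orthogonal.

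Thus $\Gamma$ preserves $\sum q_i$, and by Lemma 8 it preserves $\mathcal Q$. So it preserves the span of $q_1,\dots,q_n$. The nonzero elements of least rank in this span are the multiples of the $q_i$. Hence $\Gamma$ permutes the $\mathfrak t_i$.

The isometry group of $Q$ is $\pm W$. So modulo $W^n\rtimes S_n$, an element of $\Gamma$ is a tuple of signs. For $m=2$ we have $-1\in W$, and we are done. For $m\ge3$, choose $\omega\in Q^*$ with $2\omega\notin Q$. The vectors with entries $\omega,-\omega$ in two places and zero elsewhere lie in $\Lambda$. They force all the signs to agree. ∎

### 6.2. Proof of (1)⇒(4)

A ring isomorphism preserves the lattice $H^2$ and, up to sign, its top intersection form. Since $n\ge2$, the hyperplane $\{k=0\}$ is the smallest subspace of $H^2(\mathcal M;\mathbb R)$ whose symmetric square contains $\mathcal Q$. By Lemma 8, this hyperplane is determined by the ring. So is $e$, the order of vanishing of $\Pi$ along it. The equations
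$$d=e(m+1)+\tfrac12(b_2-1)m,\qquad e=(g-1)(m-1),\qquad b_2=n(m-1)+1$$
now determine $m$, $g$ and $n$.

Up to an overall sign, the isomorphism acts on $\mathbb Z\oplus\Lambda$ by $(k,\nu)\mapsto(k,A\nu+k\beta)$, with $A\in GL(\Lambda)$ and $\beta\in\Lambda$. By (7), $\mathcal V_{\lambda'}(A\nu+\beta)$ is proportional to $\mathcal V_\lambda(\nu)$. Comparing leading forms gives $A\in\Gamma$. By Lemma 9, the map $\sigma(\nu)=A\nu+\beta$ is a symmetry.

Put $\lambda''=\sigma^{-1}\lambda'$. The polynomials $\mathcal V_{\lambda''}$ and $\mathcal V_\lambda$ are proportional and have the same leading form $F$, so they are equal.

Apply $\mathcal D_{v,\alpha}$ to both and evaluate at $\lambda$. With $y=\sum v_i\lambda_i$ and $y''=\sum v_i\lambda_i''$, formula (8) gives
$$\sum_{J\ni a,\ J\not\ni b}(|J|-1)!\,(m-|J|-1)!\,\Big[B_2\big(y_J-\lfloor y''_J\rfloor\big)-B_2\big(y_J-\lfloor y_J\rfloor\big)\Big]=0 .$$
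For $t\notin\mathbb Z$, the integer $j=\lfloor t\rfloor$ is the unique minimizer of $B_2(t-j)$. So every bracket is nonnegative, hence zero, and $\lfloor y''_J\rfloor=\lfloor y_J\rfloor$. As $v$, $\alpha$ and $J$ vary, these equalities say that no wall separates $\lambda$ from $\lambda''$. ∎

## References

- [AG] D. Alfaya, T. Gómez, *Automorphism group of the moduli space of parabolic bundles over a curve*, Adv. Math. 393 (2021).
- [BBV] V. Baldoni, A. Boysal, M. Vergne, *Multiple Bernoulli series and volumes of moduli spaces of flat bundles over surfaces*, J. Symbolic Comput. 68 (2015); arXiv:1301.4127.
- [BY] H. Boden, K. Yokogawa, *Rationality of moduli spaces of parabolic bundles*, J. London Math. Soc. 59 (1999).
- [Br] M. Brion, *Equivariant Chow groups for torus actions*, Transform. Groups 2 (1997).
- [FHS1] M. Farber, J.-C. Hausmann, D. Schütz, *On the conjecture of Kevin Walker*, J. Topol. Anal. 1 (2009).
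- [FHS2] M. Farber, J.-C. Hausmann, D. Schütz, *The Walker conjecture for chains in $\mathbb R^d$*, Math. Proc. Cambridge Philos. Soc. 151 (2011).
- [GHJ] R. Goldin, T. Holm, L. Jeffrey, *Distinguishing the chambers of the moment polytope*, J. Symplectic Geom. 2 (2003).
- [GP] V. Guillemin, E. Prato, *Heckman, Kostant, and Steinberg formulas for symplectic manifolds*, Adv. Math. 82 (1990).
- [GS] V. Guillemin, S. Sternberg, *The coefficients of the Duistermaat–Heckman polynomial and the cohomology ring of reduced spaces*, in Geometry, Topology, and Physics, International Press, 1995.
- [KLM] M. Kapovich, B. Leeb, J. Millson, *Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity*, J. Differential Geom. 81 (2009).
- [Ki] F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton, 1984.
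- [LS] Y. Laszlo, C. Sorger, *The line bundles on the moduli of parabolic $G$-bundles over curves and their sections*, Ann. Sci. École Norm. Sup. 30 (1997).
- [MS] V. Mehta, C. Seshadri, *Moduli of vector bundles on curves with parabolic structures*, Math. Ann. 248 (1980).
- [MW] E. Meinrenken, C. Woodward, *Moduli spaces of flat connections on 2-manifolds, cobordism, and Witten's volume formulas*, in Advances in Geometry, Birkhäuser, 1999; arXiv:dg-ga/9707018.
- [S1] D. Schütz, *The isomorphism problem for planar polygon spaces*, J. Topol. 3 (2010).
- [S2] D. Schütz, *Intersection homology of linkage spaces*, arXiv:1306.4594; *Intersection homology of linkage spaces in odd dimensional Euclidean space*, arXiv:1407.4993.
- [St] R. Starr, *Quasi-equilibria in markets with non-convex preferences*, Econometrica 37 (1969).
- [Su] X. Sun, *Degeneration of moduli spaces and generalized theta functions*, J. Algebraic Geom. 9 (2000).
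- [ST] T. Suzuki, T. Takakura, *Asymptotic dimension of invariant subspace in tensor product representation of compact Lie group*, J. Math. Soc. Japan 61 (2009).
- [Sz] A. Szenes, *Iterated residues and multiple Bernoulli polynomials*, Internat. Math. Res. Notices (1998).
- [Wa] K. Walker, *Configuration spaces of linkages*, undergraduate thesis, Princeton, 1985.
- [Wi] E. Witten, *On quantum gauge theories in two dimensions*, Comm. Math. Phys. 141 (1991).
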